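\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{note}[theorem]{Note}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\D{{\mathcal D}}
\newcommand\rk{\operatorname{rk}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}

\begin{document}

\title{The orbit method for McLain groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirillov's orbit method, which fails for the unitriangular groups $U_n(q)$, is shown to be exact for the McLain group $M=M(\Lambda,\leq,R)$ of a dense order. Over any ring $R$, the characters of $M$ are the Fourier transforms of the coadjoint invariant probability measures, and all of them are constant on superclasses. If $R$ has characteristic $m>0$ and the field $F$ has a root of unity of order $m$, the ideals of $FM$ correspond to the closed coadjoint invariant sets. For McLain's original group over $F_q$ we list all primitive ideals and all indecomposable characters. Both are indexed by families of intervals of $\Q$, and the characters are given by a product formula extending that of Andr\'e's supercharacters. We also list the indecomposable characters over an infinite division ring, and prove a finite version of our results for $U_n(q)$, with an exponentially small error.
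\end{abstract}

\maketitle

\section{Introduction}

McLain's group \cite{M} consists of the unitriangular matrices over a field that are indexed by $\Q$ and have finitely many non-zero entries off the diagonal. Over $F_q$ it is a union of copies of the groups $U_n(q)$, and it is the standard example of a non-abelian, characteristically simple, locally finite $p$-group. More generally, let $\Lambda$ be a partially ordered set and $R$ a ring with $1\neq0$. Put
$$
\Phi=\{(\al,\be)\in\Lambda\times\Lambda\mid \al<\be\},
$$
and let $J$ be the nil ring of all finite sums $\sum x_{\al\be}e_{\al\be}$, where $(\al,\be)\in\Phi$ and $x_{\al\be}\in R$. The associated McLain group is $M=M(\Lambda,\leq,R)=1+J$.

Our aim is to determine the ideals of the group algebra of $M$ and the characters of $M$ when $\Lambda$ is \emph{dense}, that is, when $\al<\be$ implies $\al<\ga<\be$ for some $\ga$. A \emph{character} of $M$ is a positive definite complex class function with value $1$ at the identity. It is \emph{indecomposable} if it is an extreme point of the convex set of characters. The irreducible unitary representations of a countable group that is not virtually abelian admit no reasonable parametrization. The usual substitutes are the primitive ideals and the indecomposable characters, and we find both for McLain's group over $F_q$. We first recall some earlier work.

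Describing the irreducible characters of $U_n(q)$ is regarded as a wild problem. Kirillov \cite{K} suggested that, after normalization, they should be the Fourier transforms of the coadjoint orbits, evaluated at $g-1$. Isaacs and Karagueuzian \cite{IK} showed that this fails for $U_{13}(2)$. It fails in every characteristic, since Marberg \cite{Ma} constructed characters whose values require arbitrarily large cyclotomic fields. The basic characters of Andr\'e \cite{A,A2} form a coarser but tractable theory. Yan \cite{Y} and Diaconis and Isaacs \cite{DI} obtained them, under the later name of supercharacters, by using two-sided orbits in place of coadjoint orbits. Each irreducible character of $U_n(q)$ occurs in exactly one supercharacter.

Szechtman, Herman and Izadi \cite{SHI} constructed basic modules for the McLain group of any total order. They proved that distinct basic modules are disjoint, decided which ones are irreducible, and decomposed the others for finite $R$ under a well-ordering hypothesis. They also observed, using \cite{Sz}, that for $\Lambda=\Q$ some irreducible modules occur in no basic module. This raises the question of what takes the place of Andr\'e's theorem for McLain's own group.

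Classifications of indecomposable characters begin with Thoma's theorem \cite{T} on the infinite symmetric group and Skudlarek's theorem \cite{Sk} on $\mathrm{GL}_\infty(q)$. For discrete nilpotent groups see \cite{Ho} and \cite{CM}. Andr\'e, Gomes and Lochon \cite{AGL,AL} studied positive definite \emph{superclass} functions on infinite algebra groups. They related these to two-sided invariant measures, and described them for the unitriangular group indexed by the natural numbers. That group maps onto every $U_n(q)$, so it has many other characters. In characteristic $0$, Ignatyev and Petukhov \cite{IP} established an orbit method for the enveloping algebras of locally nilpotent Lie algebras. We know of no earlier determination of the ideals or the characters of McLain's group.

Let $X$ be the compact group of homomorphisms from $J^+$ to the unit circle. Conjugation by $M$ on $J$ induces the \emph{coadjoint} action on $X$. The maps $x\mapsto gxh$, for $g,h\in M$, give the \emph{two-sided} action on $J$ and on $X$. The sets $1+MxM$ are the \emph{superclasses}. Two points of $X$ lie in the same \emph{quasi-orbit} if their orbits have the same closure.

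Whenever we deal with ideals, we assume that $R$ has characteristic $m>0$ and that $F$ is a field with a root of unity of order $m$. Given the first condition, the second follows from the standing hypothesis of \cite{SHI} (see \cite[\S4]{SHI}). We identify the $m$-th roots of unity in $F$ with those in $\C$, and for $C\subseteq X$ we set
$$
\mathfrak I(C)=\Big\{\sum_x c_x(1+x)\in FM\ \Big|\ \sum_x c_xf(x)=0\text{ for all }f\in C\Big\}.
$$

\begin{theorem}\label{main1}
Let $\Lambda$ be a dense partially ordered set.

(a) For any ring $R$, the characters of $M$ are precisely the functions
$$
1+x\mapsto\int_X f(x)\,d\mu(f),
$$
where $\mu$ is a coadjoint invariant Radon probability measure on $X$. Every character is constant on superclasses.

(b) With $R$ and $F$ as above, $C\mapsto\mathfrak I(C)$ is an inclusion reversing bijection from the closed coadjoint invariant subsets of $X$ onto the two-sided ideals of $FM$.

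(c) Suppose further that $R$ is finite and $\Lambda$ is countable. Then each coadjoint quasi-orbit carries a unique invariant probability measure. The constructions (a) and (b) give bijections from the quasi-orbits onto the indecomposable characters of $M$ and onto the primitive ideals of $FM$. Every prime ideal of $FM$ is primitive.
\end{theorem}

The proof rests on a conjugation formula, given in \S\ref{sconj}. With the help of unused indices between $\al$ and $\be$, one can conjugate $x$ into $x(1+re_{\al\be})$ up to two error terms, each lying in an abelian subgroup. When many indices are available these errors can be removed. We do this for ideals in \S\ref{sideal} and for characters in \S\ref{schar}. Part (c) is proved in \S\ref{squasi}.

In \S\ref{sbasic} and \S\ref{sclass} we take $\Lambda=\Q$ and $R=F_q$. An \emph{interval} is a convex subset of $\Q$ with at least two elements, so its ends may be rational, irrational or infinite. It is \emph{closed} if it has both a least and a greatest element. A \emph{basic family} $\D$ is a countable family of intervals, with repetitions allowed, subject to the following conditions:

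$\bullet$ No two members share a least element, and no two share a greatest element.

$\bullet$ Each closed member carries a label in $F_q^*$.

\noindent The \emph{depth} $\rho_\D(\al,\be)\leq\infty$ of a pair $(\al,\be)\in\Phi$, or of the interval $[\al,\be]$, is the number of members containing $\al$ and $\be$. Two basic families are \emph{equivalent} if they have the same depth function and the same labels on their closed members of finite depth. To each member $I$ we attach an elementary character $\chi_I$, written out in (\ref{formula}). For instance, if $I$ has no least and no greatest element, then $\chi_I(1+x)=q^{-k}$, where $k$ is the rank of the $I\times I$ submatrix of $x$.

\begin{theorem}\label{main2}
The indecomposable characters of $M=M(\Q,\leq,F_q)$ are precisely the products
$$
\chi_\D=\prod_{I\in\D}\chi_I,
$$
where $\D$ is a basic family. We have $\chi_\D=\chi_{\D'}$ if and only if $\D$ and $\D'$ are equivalent. The equivalence classes of basic families also parametrize the primitive ideals of $FM$.
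\end{theorem}

Thus every irreducible $M$-module belongs, through its annihilator, to exactly one class of basic families. This is the analogue of Andr\'e's theorem. It is sharper than the finite one, because the annihilator contains no further information. The basic modules of \cite{SHI} correspond to the finite families of closed intervals. Their annihilators are maximal ideals, even when the modules are reducible (Corollary \ref{maximal}).

In \S\ref{sinf} we list the indecomposable characters when $R$ is an infinite division ring. The characters of McLain's group are then known over every field. In \S\ref{sfin} we apply the conjugation formula to $U_n(q)$ itself.

\begin{theorem}\label{main3}
Let $S\subseteq\{1,\dots,n\}$ be such that at least $d\geq1$ integers lie strictly between any two elements of $S$. Let $1+x\in U_n(q)$, with $x$ supported on $S\times S$. If $\chi$ is an irreducible constituent of a supercharacter $\xi$ of $U_n(q)$, then
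$$
\left|\frac{\chi(g)}{\chi(1)}-\frac{\xi(g)}{\xi(1)}\right|\leq |S|^2q^{1-d}
$$
for every $g$ in the superclass of $1+x$.
\end{theorem}

Density is needed for constancy on superclasses (Note \ref{needed}). We make no claim about ideals when $R$ has characteristic $0$, or when the characteristic of $F$ divides that of $R$.

\section{A conjugation formula}\label{sconj}

In this section $\Lambda$ and $R$ are arbitrary. For a finite set $S\subseteq\Lambda$, let $J_S$ be the nilpotent subring of elements of $J$ supported on $S\times S$, and let $M_S=1+J_S$. The group $M_S$ is generated by the elements $1+re_{\al\be}$ that it contains, and $M$ is the union of all $M_S$.

\begin{notation}
We treat two groups at once. Let $G$ be either $M$ or $J^+$. For $x\in J$, write $[x]$ for $1+x$ in the first case and for $x$ in the second. In both cases $M$ acts on $G$ by the automorphisms $[x]\mapsto[g^{-1}xg]$, which we call conjugations.

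For a set $E$, let $R^{(E)}$ be the additive group of finitely supported functions $E\to R$, with standard basis $(1_\ep)_{\ep\in E}$. We put $\langle s,t\rangle=\sum s_\ep t_\ep$.
\end{notation}

\begin{lemma}\label{key}
Let $S\subseteq\Lambda$ be finite, let $\al<\be$ lie in $S$, and let $E$ be a set of indices $\ep\notin S$ with $\al<\ep<\be$. Then there exist

$\bullet$ abelian subgroups $\mathcal A,\mathcal B$ of $G$, each isomorphic to a subgroup of $J^+$,

$\bullet$ homomorphisms $A_y:R^{(E)}\to\mathcal A$ and $B_y:R^{(E)}\to\mathcal B$, for $y\in J_S$,

$\bullet$ elements $g_{s,t}\in M$, for $s,t\in R^{(E)}$,

\noindent such that for all $x\in J_S$ and $s,t\in R^{(E)}$,
\begin{equation}\label{conj}
[g_{s,t}^{-1}\,x\,g_{s,t}]=A_y(t)\,[y]\,B_y(s),\qquad\text{where }y=x(1+\langle s,t\rangle e_{\al\be}).
\end{equation}
In particular, if $y\in J_S$ and $\langle s,t\rangle=0$, then $A_y(t)[y]B_y(s)$ is conjugate to $[y]$.
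\end{lemma}

\begin{proof}
Put $P=\sum s_\ep e_{\al\ep}$, $Q=\sum t_\ep e_{\ep\be}$ and $g_{s,t}=(1+P)(1+Q)$. Then $PQ=\langle s,t\rangle e_{\al\be}$, and
$$
P^2=Q^2=QP=0,\qquad Pz=zQ=QzP=0\quad(z\in J_S).
$$
Hence $y=x+xPQ$ satisfies $yP=xP$ and $Qy=Qx$, and
$$
g_{s,t}^{-1}\,x\,g_{s,t}=(1-Q)(x+xP+xPQ)=y+yP-Qy.
$$
Let $\mathcal A$ and $\mathcal B$ consist of all $[z]$ with $z\in J$ supported on $E\times S$ and on $S\times E$, respectively. As $E\cap S=\emptyset$, each of these two sets of matrices has zero multiplication.

If $G=J^+$, take $A_y(t)=-Qy$ and $B_y(s)=yP$. If $G=M$, put $y'=y(1+y)^{-1}\in J_S$. Then
$$
(1-Qy')(1+y)(1+y'P)=1+y+yP-Qy,
$$
so we may take $A_y(t)=1-Qy'$ and $B_y(s)=1+y'P$.
\end{proof}

\section{Ideals}\label{sideal}

From here to the end of \S\ref{sinf} we assume that $\Lambda$ is dense. Thus there are infinitely many indices between any $\al<\be$. Recall our hypotheses on $R$ and $F$, which make $m$ invertible in $F$.

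\begin{lemma}\label{idinv}
Let $\mathfrak a$ be a two-sided ideal of $FG$ that is stable under conjugation. Then $\mathfrak a$ is stable under the linear maps $[x]\mapsto[gxh]$, for all $g,h\in M$.
\end{lemma}

\begin{proof}
Since $gxh=g(xhg)g^{-1}$, it suffices to treat $g=1$ and $h=1+re_{\al\be}$. Let $a=\sum_{i=1}^k c_i[x_i]\in\mathfrak a$. Put $y_i=x_ih$ and $b=\sum c_i[y_i]$. We must show that $b\in\mathfrak a$.

Choose a finite set $S$ containing $\al$ and $\be$ such that all $x_i$ lie in $J_S$. Choose a finite set $E$ as in Lemma \ref{key} with $|E|>2m^{2k}$, and write $A_i,B_i$ for $A_{y_i},B_{y_i}$. By (\ref{conj}),
\begin{equation}\label{inideal}
\sum_i c_iA_i(t)[y_i]B_i(s)\in\mathfrak a\qquad\text{whenever }\langle s,t\rangle=r.
\end{equation}
The elements $A_i(1_\ep)$ generate a finite abelian group $\mathcal A_0$, and the elements $B_i(r1_\ep)$ generate a finite abelian group $\mathcal B_0$. Both have exponent dividing $m$. Let $\sigma:\mathcal A_0\to F^*$ and $\tau:\mathcal B_0\to F^*$ be linear characters, with corresponding idempotents $e_\sigma\in F\mathcal A_0$ and $e_\tau\in F\mathcal B_0$. Color each $\ep\in E$ by the list
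$$
\big(\sigma(A_i(1_\ep)),\ \tau(B_i(r1_\ep))\big)_{1\leq i\leq k}.
$$
There are at most $m^{2k}$ colors, so three distinct indices $\ep,\ep',\ep''$ have the same color. Put
$$
t=1_\ep-1_{\ep'},\qquad s=r(1_\ep-1_{\ep''}).
$$
Then $\langle s,t\rangle=r$, while $e_\sigma A_i(t)=e_\sigma$ and $B_i(s)e_\tau=e_\tau$ for every $i$. Thus (\ref{inideal}) gives $e_\sigma be_\tau\in\mathfrak a$. Summing over all $\sigma$ and $\tau$, we obtain $b\in\mathfrak a$.
\end{proof}

\begin{theorem}\label{ideals}
Every closed coadjoint invariant subset of $X$ is two-sided invariant, and $C\mapsto\mathfrak I(C)$ is an inclusion reversing bijection from these subsets onto the two-sided ideals of $FM$.
\end{theorem}

\begin{proof}
Identify the vector spaces $FM$ and $FJ^+$ by means of their bases $([x])_{x\in J}$. Left and right multiplication by $g=1+z$ in $FM$ are the maps
$$
[x]\mapsto[gx+z],\qquad [x]\mapsto[xg+z].
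$$
Consider a subspace stable under all maps $[x]\mapsto[gxh]$. It is an ideal of $FM$ if and only if it is stable under all translations $[x]\mapsto[x+z]$, that is, if and only if it is an ideal of $FJ^+$. By Lemma \ref{idinv}, applied to both groups, the ideals of $FM$ are therefore the same as the conjugation invariant ideals of $FJ^+$, and all of them are two-sided invariant.

The group $J^+$ is a directed union of finite groups of exponent dividing $m$. Hence the Fourier transform identifies $FJ^+$ with the algebra of locally constant functions from the profinite space $X$ to $F$. The ideals of this algebra correspond bijectively to the closed subsets of $X$, and the correspondence respects the actions.
\end{proof}

\section{Characters}\label{schar}

In this section $R$ is any ring.

\begin{lemma}\label{chinv}
Let $\vp$ be a conjugation invariant positive definite function on $G$. Then $\vp([gxh])=\vp([x])$ for all $x\in J$ and $g,h\in M$.
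\end{lemma}

\begin{proof}
As before, it suffices to show that $\vp([x])=\vp([y])$ for $y=x(1+re_{\al\be})$. Apply Lemma \ref{key} with $x\in J_S$ and $E$ infinite, and write $A,B$ for $A_y,B_y$. There are a unitary representation of $G$ and a vector $\omega$ such that $\vp(g)=(g\omega,\omega)$.

For a finite set $T\subseteq E$, let $\omega_T$ be the orthogonal projection of $\omega$ onto the space of vectors fixed by $B(R^{(T)})$. By the mean ergodic theorem, $\omega_T$ lies in the closed convex hull of the vectors $B(s)\omega$, $s\in R^{(T)}$.

Given $\eta>0$, choose $T$ so that $\|\omega_T\|^2$ is within $\eta^2$ of its infimum, and pick $\ep\in E\setminus T$. The vector $\omega_{T\cup\{\ep\}}$ is an orthogonal projection of $\omega_T$, so its distance from $\omega_T$ is at most $\eta$. It is fixed by $B(r1_\ep)$, whence
$$
\|B(r1_\ep)\omega_T-\omega_T\|\leq2\eta.
$$
For $s\in R^{(T)}$ we have $\langle r1_\ep+s,1_\ep\rangle=r$ and $\langle s,1_\ep\rangle=0$. Lemma \ref{key} gives
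$$
\vp([x])=\big(A(1_\ep)[y]B(r1_\ep)B(s)\omega,\omega\big),\qquad
\vp([y])=\big(A(1_\ep)[y]B(s)\omega,\omega\big).
$$
By convexity and continuity, $B(s)\omega$ may be replaced by $\omega_T$ in both equations. Therefore $|\vp([x])-\vp([y])|\leq2\eta\|\omega\|$, and $\eta$ is arbitrary.
\end{proof}

\begin{theorem}\label{chars}
Every coadjoint invariant Radon probability measure on $X$ is two-sided invariant. The formula $\chi(1+x)=\int f(x)\,d\mu(f)$ defines an affine bijection from these measures onto the characters of $M$.
\end{theorem}

\begin{proof}
Let $\chi$ be a function on $M$ and put $\vp(x)=\chi(1+x)$. If $\vp$ is two-sided invariant, then
\begin{equation}\label{kernel}
\chi\big((1+x)^{-1}(1+y)\big)=\vp\big((1+x)^{-1}(y-x)\big)=\vp(y-x).
\end{equation}
In this case $\chi$ is positive definite on $M$ if and only if $\vp$ is positive definite on $J^+$. By Lemma \ref{chinv}, applied to both groups, $\chi$ is a character if and only if $\vp$ is a conjugation invariant positive definite function on $J^+$ with $\vp(0)=1$, and then $\vp$ is two-sided invariant. Bochner's theorem completes the proof.
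\end{proof}

\begin{note}\label{needed}
Lemmas \ref{idinv} and \ref{chinv} fail for every total order without end points that is not dense. Choose $\al_1<\al_2<\be_1<\be_2$ with nothing between $\al_2$ and $\be_1$. Let $N$ be spanned by all $e_{\ga\de}$ such that $[\ga,\de]$ lies in neither $[\al_1,\be_1]$ nor $[\al_2,\be_2]$. Put
$$
x=e_{\al_1\al_2}+e_{\be_1\be_2},\qquad z=e_{\al_1\be_1}-e_{\al_2\be_2}.
$$
Then $N+Rz$ is an ideal of $J$, $x^2=0$, and $xw-wx\equiv w_{\al_2\be_1}z \bmod N$ for all $w\in J$. So $K=1+N+Rz+\Z x$ is a normal subgroup of $M$. It contains $1+x$ but not $1+x(1+e_{\al_2\be_1})$. The kernel of $FM\to F(M/K)$ and the indicator function of $K$ are the required counterexamples.
\end{note}

\section{Quasi-orbits}\label{squasi}

In this section $R$ is finite and $\Lambda$ is countable. By Theorems \ref{ideals} and \ref{chars}, the coadjoint and two-sided actions have the same orbit closures and the same invariant measures. We work with the two-sided action, and obtain invariant measures as limits of averages over finite orbits, following Vershik \cite{V}.

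\begin{notation}
Fix finite sets $S_1\subseteq S_2\subseteq\cdots$ with union $\Lambda$, and put $J_n=J_{S_n}$ and $M_n=1+J_n$. For $f\in X$, let $C_f$ be the closure of its orbit and let $O_f$ be its quasi-orbit. The set $O_f$ consists of the points of $C_f$ whose orbit is dense in $C_f$, so it is a Borel set. Define
$$
\vp_f^{k,l}(x)=\frac1{|M_k||M_l|}\sum_{g\in M_k,\ h\in M_l}f(gxh),\qquad x\in J.
$$
\end{notation}

\begin{lemma}\label{limit}
The limit $\vp_f(x)=\lim_{k,l\to\infty}\vp_f^{k,l}(x)$ exists, and $\vp_f$ depends only on $O_f$.
\end{lemma}

\begin{proof}
The number $\vp_f^{k,l}(x)$ is the average of $f(x)f(ax)f(xb)f(axb)$ over $a\in J_k$ and $b\in J_l$. Let $i_f^{k,l}$ be the common index of the left and right kernels of the pairing $(a,b)\mapsto f(axb)$ on $J_k\times J_l$. It is non-decreasing in $k$ and $l$. The average over $b$ vanishes for all $a$ outside a single coset of the left kernel, so
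$$
|\vp_f^{k,l}(x)|\leq 1/i_f^{k,l}.
$$
Put $i_f=\sup i_f^{k,l}$. If $i_f=\infty$, the limit is $0$.

Suppose that $i_f^{k,l}=i_f<\infty$, and let $k'\geq k$ and $l'\geq l$. Let $K$ and $K'$ be the left and right kernels for $J_{k'}\times J_{l'}$. Equality of the indices gives $J_{k'}=J_k+K$ and $J_{l'}=J_l+K'$. Hence $\vp_f^{k',l'}(x)$ is the product of $\vp_f^{k,l}(x)$, the average of $f(ax)$ over $K$, and the average of $f(xb)$ over $K'$. Thus
\begin{equation}\label{drop}
\vp_f^{k',l'}(x)\in\{\vp_f^{k,l}(x),\,0\}.
\end{equation}
It follows that $\vp_f^{k,l}(x)$ is eventually constant.

Both $i_f$ and $\vp_f(x)$ are constant on orbits. Now let $f'\in O_f$. On any given $J_n$, the function $f'$ agrees with some $f''$ in the orbit of $f$. Hence $i_{f'}\leq i_f$, and by symmetry $i_{f'}=i_f$. If this is infinite, both limits vanish. Otherwise take $n$ so large that $x\in J_n$, $i_{f'}^{n,n}=i_{f'}$ and $\vp_{f'}^{n,n}(x)=\vp_{f'}(x)$. Applying (\ref{drop}) to $f''$ gives $\vp_f(x)\in\{\vp_{f'}(x),0\}$. By symmetry, $\vp_f(x)=\vp_{f'}(x)$.
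\end{proof}

Thus $\vp_f$ is the Fourier transform of an invariant probability measure $\mu_f$, the weak limit of the uniform measures on the $M_k\times M_l$-orbits of $f$.

\begin{lemma}\label{support}
The support of $\mu_f$ is $C_f$, and $\mu_f(O_f)=1$.
\end{lemma}

\begin{proof}
Clearly the support lies in $C_f$. Fix $n$ and $g_0,h_0\in M$, and take $k$ with $g_0,h_0\in M_k$. The map sending $(g,h)\in M_k\times M_k$ to the linear character $x\mapsto f(gxh)$ of $J_n^+$ is affine in each variable. So a proportion at least $|J_n|^{-1}$ of all $h$ give the same value at $(g_0,h)$ as at $(g_0,h_0)$. For each such $h$, a proportion at least $|J_n|^{-1}$ of all $g$ give that value at $(g,h)$. The corresponding cylinder set therefore has $\mu_f$-measure at least $|J_n|^{-2}$. This proves the first assertion.

For the second, consider the left action alone. The set $L_f=\{x\in J\mid f(Jx)=1\}$ is a left ideal of $J$. The functions $x\mapsto f(ax)$, $a\in J$, form a subgroup of $X$ with annihilator $L_f$. Hence the left orbit of $f$ is dense in the coset $fL_f^\perp$, and the uniform measures on the left $M_k$-orbits of $f$ converge to the Haar measure $\nu_f$ of this coset.

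Every $f'\in fL_f^\perp$ satisfies $L_{f'}\supseteq L_f$. We claim that equality holds $\nu_f$-almost surely. Since $J$ is countable, it suffices to fix $x\notin L_f$ and show that $f'(Jx)=1$ has probability $0$.

\noindent{\sc Case 1.} $(Jx+L_f)/L_f$ is infinite. Then the $f'$ in question lie in one coset of a closed subgroup of infinite index in $L_f^\perp$, which is a null set.

\noindent{\sc Case 2.} $(Jx+L_f)/L_f$ is finite. The nil ring $J$ then acts nilpotently on the finite non-zero module $(\Z x+Jx+L_f)/L_f$. So there is $y\in\Z x+Jx$ with $y\notin L_f$ and $Jy\subseteq L_f$. Every $f'\in fL_f^\perp$ agrees with $f$ on $Jy\subseteq Jx$, and is therefore non-trivial there.

This proves the claim. Hence $\nu_f$-almost every $f'$ has the same left orbit closure as $f$, and so $\nu_f(O_f)=1$. The measures $\nu'_f$ obtained from the right action have the same property. Letting first $k$ and then $l$ tend to infinity, we find
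$$
\mu_f=\int\nu'_{f'}\,d\nu_f(f'),
$$
whence $\mu_f(O_f)=1$.
\end{proof}

\begin{theorem}\label{quasi}
(a) The measure $\mu_f$ is the only invariant probability measure on $O_f$. Sending $O_f$ to the function $1+x\mapsto\vp_f(x)$ gives a bijection from the quasi-orbits onto the indecomposable characters of $M$.

(b) The map $O_f\mapsto\mathfrak I(C_f)$ is a bijection from the quasi-orbits onto the prime ideals of $FM$, and all of these are primitive.
\end{theorem}

\begin{proof}
(a) If $\mu$ is an invariant probability measure, then
$$
\int f(x)\,d\mu(f)=\int\vp_f^{k,k}(x)\,d\mu(f)
$$
for every $k$. By dominated convergence, $\mu=\int\mu_f\,d\mu(f)$. Lemmas \ref{limit} and \ref{support} now show that $\mu_f$ is the only invariant probability measure carried by $O_f$. In particular it is extreme, and distinct quasi-orbits give distinct measures.

Conversely, an extreme invariant measure gives mass $0$ or $1$ to each invariant open set. Since $X$ has a countable base, it is carried by a single quasi-orbit. Now apply Theorem \ref{chars}.

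(b) The algebra $FM$ is the union of the semisimple algebras $FM_n$, so the product of two ideals equals their intersection. By Theorem \ref{ideals}, $\mathfrak I(C)$ is prime if and only if $C$ is non-empty and is not the union of two proper closed invariant subsets. By Baire's theorem, this happens if and only if $C$ contains a dense orbit.

The last assertion follows by a standard argument (cf. \cite{FS}). Let $A$ be a prime quotient of $FM$. The central primitive idempotents of the images of the $FM_n$ form a countable set $z_1,z_2,\dots$, which meets every non-zero ideal of $A$. Put $e_0=1$. Given a non-zero idempotent $e_{n-1}$, primeness shows that $e_{n-1}Az_nAe_{n-1}$ is a non-zero ideal of $e_{n-1}Ae_{n-1}$. The latter is again a union of semisimple algebras, so this ideal contains a non-zero idempotent $e_n$. The proper left ideals $A(1-e_n)$ form an increasing chain, and so they lie in a maximal left ideal $L$. No $e_n$ annihilates $A/L$, hence no $z_n$ does. Thus $A/L$ is a faithful irreducible module.
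\end{proof}

Theorems \ref{ideals}, \ref{chars} and \ref{quasi} together prove Theorem \ref{main1}.

\begin{note}
Let $F=\C$, and let $\chi$ be the character attached to $O_f$. For $a=\sum c_x(1+x)$, formula (\ref{kernel}) gives
$$
\chi(a^*a)=\int\Big|\sum_x c_xf'(x)\Big|^2d\mu_f(f').
$$
By Lemma \ref{support}, $\mathfrak I(C_f)=\{a\mid\chi(a^*a)=0\}$. So each primitive ideal of $\C M$ is the kernel of exactly one indecomposable character.
\end{note}

\section{Basic families}\label{sbasic}

In this section and the next, $\Lambda=\Q$ and $R=F_q$. Fix a non-trivial linear character $\theta$ of $F_q^+$. We now write the points of $X$ additively, as arbitrary arrays $f=(f_{\al\be})\in F_q^\Phi$. The array $f$ stands for $x\mapsto\theta(f(x))$, where $f(x)=\sum f_{\al\be}x_{\al\be}$.

\begin{definition}\label{elem}
Let $I$ be an interval with label $c$, where we take $c=1$ if $I$ is not closed. Choose $u,v\in F_q^I$ independently and uniformly at random, subject to $u_{\min I}=1$ if $\min I$ exists, and $v_{\max I}=1$ if $\max I$ exists. Extend $u$ and $v$ by zero to $\Q$. Let $f_I$ be the random array $(cu_\al v_\be)_{\al<\be}$. The \emph{elementary character} $\chi_I$ sends $1+x$ to the expected value of $\theta(f_I(x))$.
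\end{definition}

This expectation is easily computed. Let $I^\circ$ be obtained from $I$ by deleting its least and greatest elements, where they exist, and let $x^\circ$ be the $I^\circ\times I^\circ$ submatrix of $x$. Put
$$
a=(x_{\min I,\ga})_{\ga\in I^\circ},\qquad b=(x_{\ga,\max I})_{\ga\in I^\circ},\qquad z=x_{\min I,\max I},
$$
each being zero if an end it refers to does not exist. Writing $u^\circ$ as a row and $v^\circ$ as a column for the restrictions of $u,v$ to $I^\circ$, we have $f_I(x)=c\big(z+av^\circ+u^\circ(b+x^\circ v^\circ)\big)$. Averaging over $u^\circ$ and then over $v^\circ$ gives
\begin{equation}\label{formula}
\chi_I(1+x)=
\begin{cases}
q^{-\rk x^\circ}\,\theta\big(c(z-aw)\big)&\text{if $a$ is in the row space of $x^\circ$}\\
&\text{and $b=x^\circ w$ for some $w$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $\D$ be a basic family. If all non-zero entries of $x$ lie at pairs of finite depth, then all but finitely many factors of $\chi_\D(1+x)=\prod\chi_I(1+x)$ equal $1$. Otherwise infinitely many factors have absolute value at most $1/q$, and the product is $0$.

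Define a random array as follows. At the pairs of finite depth it equals $\sum_{I\in\D}f_I$, with independent summands. Its other entries are uniform, and independent of each other and of the $f_I$. Let $\mu_\D$ be its distribution. By the preceding paragraph, $x\mapsto\chi_\D(1+x)$ is the Fourier transform of $\mu_\D$. The support $C_\D$ of $\mu_\D$ is the set of all possible values of this array.

\begin{definition}
For a function $\rho:\Phi\to\{0,1,\dots,\infty\}$, put
$$
\rho(\al^-,\be)=\sup_{\ga<\al}\rho(\ga,\be),\quad
\rho(\al,\be^+)=\sup_{\de>\be}\rho(\al,\de),\quad
\rho(\al^-,\be^+)=\sup_{\ga<\al,\,\de>\be}\rho(\ga,\de).
$$
We call these, together with $\rho(\al,\be)$, the \emph{four values} of $\rho$ at $(\al,\be)$. The pair $(\al,\be)$ is a \emph{pivot} if $\rho(\al,\be)$ is finite and the other three values equal $\rho(\al,\be)-1$.
\end{definition}

For $\rho=\rho_\D$, the three suprema count the members $I$ containing $\al$ and $\be$ for which $\al\in I^\circ$, for which $\be\in I^\circ$, and for which both hold. So the pivots of $\rho_\D$ correspond to the closed members of finite depth, and they carry labels.

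Given $f\in X$, let $\rho_f(\al,\be)$ be the rank of the \emph{block} $(f_{\ga\de})_{\ga\leq\al,\,\de\geq\be}$. The other three values are the ranks obtained by deleting row $\al$, column $\be$, or both. At a pivot there is therefore a unique $c\in F_q^*$ such that subtracting $c$ from $f_{\al\be}$ lowers the rank of the block. We call $c$ the label of the pivot.

By the \emph{invariants} of $f$, or of $\D$, we mean the function $\rho$ together with the labels of its pivots.

\begin{lemma}\label{constant}
The invariants of $f$ depend only on $O_f$.
\end{lemma}

\begin{proof}
On each block, the two-sided action adds multiples of rows to later rows and multiples of columns to earlier columns. These operations preserve rank, and they commute with subtracting $c$ from the entry $(\al,\be)$. Hence an upper bound on the rank of the block, before or after that subtraction, defines a closed invariant subset of $X$. Such conditions determine the invariants.
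\end{proof}

A finite labelled basic subset $D\subseteq\Phi$, in the sense of \cite{A} and \cite{SHI}, is the same thing as a finite basic family of closed intervals $[\al_k,\be_k]$ with labels $c_k$. Let $f_D$ be the array with entries $c_k$ at the pairs $(\al_k,\be_k)$ and $0$ elsewhere.

Let $f\in X$. By Gaussian elimination, the restriction of $f$ to $J_n$ lies in the $M_n\times M_n$-orbit of $f_{D_n}$, for some labelled basic subset $D_n\subseteq S_n\times S_n$ (see \cite{Y} or \cite{DI}). We record two consequences.

(F1) We have $\vp_f^{n,n}(x)=\chi_{D_n}(1+x)$ for $x\in J_n$. Indeed, $f_{D_n}(gxh)$ is the sum over $k$ of $c_k$ times the product of row $\al_k$ of $g$, the matrix $x$, and column $\be_k$ of $h$. For uniform $g,h\in M_n$ these rows and columns are independent, and on $[\al_k,\be_k]\cap S_n$ they are distributed as in Definition \ref{elem}.

(F2) At every pair, the four values of $\rho_{D_n}$ converge to those of $\rho_f$. Each pivot of $f$ is eventually a member of $D_n$ with the same label. Indeed, once $\al,\be\in S_n$, the four values of $\rho_{D_n}$ are the ranks of the corresponding submatrices of $f$ with indices in $S_n$.

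\begin{lemma}\label{compute}
If $f$ and $\D$ have the same invariants, then $\mu_f=\mu_\D$.
\end{lemma}

\begin{proof}
Fix a finite set $S$ and $x\in J_S$. By (F1) we must show that $\chi_{D_n}(1+x)$ tends to $\chi_\D(1+x)$.

Suppose first that $x_{\al\be}\neq0$ at a pair of infinite depth. Then $\rho_{D_n}(\al^-,\be^+)\to\infty$ by (F2). By (\ref{formula}), $\chi_{D_n}(1+x)$ tends to $0=\chi_\D(1+x)$.

Suppose next that all non-zero entries of $x$ lie at pairs of finite depth. Only intervals $I$ containing one of these pairs contribute to the products. For such $I$, the pair $(\al,\be)$ formed by the least and greatest elements of $I\cap S$ has finite depth. Let the \emph{type} of $I$ consist of this pair, the information whether $\al=\min I$ and whether $\be=\max I$, and the label if both equalities hold. By Definition \ref{elem}, $\chi_I(1+x)$ depends only on the type. Indeed, if one of the equalities fails, then $u$ or $v$ is uniform on $I\cap S$ and absorbs the label.

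Apart from labels, the number of members of a given type is obtained by inclusion and exclusion from the four values at the pairs $(\ga,\de)\in S\times S$ with $\ga\leq\al$ and $\de\geq\be$. All these values are finite. By (F2), for large $n$ the families $D_n$ and $\D$ have equally many members of each contributing type, labels included.
\end{proof}

\begin{lemma}\label{exist1}
For every $f\in X$ there is a basic family with the same invariants.
\end{lemma}

\begin{proof}
Put $\rho=\rho_f$, and enumerate as $\pi_1,\pi_2,\dots$ the pairs at which $\rho$ is finite. For each $j$ and all large $n$, exactly $\rho(\pi_j)$ members of $D_n$ contain $\pi_j$. List first the members of $D_n$ containing $\pi_1$, then the remaining members containing $\pi_2$, and so on.

By a diagonal argument we may pass to a subsequence with two properties. The number of members listed at each stage is eventually constant. For each position $k$ filled at some stage, the $k$-th member converges pointwise, as a subset of $\Q$, to a set $I_k$. Each $I_k$ is then an interval containing some $\pi_j$, and exactly $\rho(\pi_j)$ of the $I_k$ contain $\pi_j$.

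Suppose that two of the $I_k$ have the same least element $\al$. Each contains a pair $(\al,\be)$ at which $\rho$ is finite, and the smaller $\be$ serves for both. Then $\rho(\al,\be)\geq\rho(\al^-,\be)+2$. This is impossible, since one row raises the rank by at most $1$. The same argument applies to greatest elements.

For each pair with $\rho(\al,\be)=\infty$, adjoin to the $I_k$ infinitely many copies of the open interval with ends $\al$ and $\be$. Call the resulting family $\D$. The new members contain no $\pi_j$, so $\rho_\D(\pi_j)=\rho(\pi_j)$ for all $j$.

Now let $\rho(\al,\be)=\infty$, so that $\rho(\al^-,\be^+)=\infty$. If $\rho(\ga,\de)=\infty$ for some $\ga<\al$ and $\de>\be$, the new members give $\rho_\D(\al,\be)=\infty$. Otherwise $\rho_\D(\al,\be)\geq\rho_\D(\ga,\de)=\rho(\ga,\de)$ for all such $\ga,\de$, and the conclusion is the same. Thus $\rho_\D=\rho$. The closed members of $\D$ have finite depth, so they correspond to the pivots of $f$, and we give them the labels of these pivots.
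\end{proof}

\begin{lemma}\label{exist2}
For every basic family $\D$, $\mu_\D$-almost every $f$ has the same invariants as $\D$.
\end{lemma}

\begin{proof}
Let $(\al,\be)$ have finite depth. The block of $f$ at $(\al,\be)$ is the sum of the matrices $(cu_\ga v_\de)_{\ga\leq\al,\,\de\geq\be}$ coming from the members that contain $\al$ and $\be$. The vectors $(u_\ga)_{\ga\leq\al}$ involved are almost surely linearly independent. Indeed, those from members with a least element have their first non-zero entries in distinct positions. Each of the others has infinitely many independent uniform entries, and so almost surely avoids the finite span of the rest. The same holds for the vectors $(v_\de)_{\de\geq\be}$. Hence $\rho_f(\al,\be)=\rho_\D(\al,\be)$ almost surely. If $[\al,\be]$ is a member with label $c$, its contribution to the block is the single entry $c$ at $(\al,\be)$, so the labels agree as well.

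Let $(\al,\be)$ have infinite depth. At most two members have $\al$ as least or $\be$ as greatest element, so $\rho_\D(\al^-,\be^+)=\infty$. If all pairs $(\ga,\de)$ with $\ga<\al$ and $\de>\be$ have finite depth, then $\rho_f(\al,\be)=\infty$ by the first paragraph. If one of them has infinite depth, the entries of $f$ on $[\ga,\al]\times[\be,\de]$ are independent and uniform. This matrix has infinitely many rows and columns, so almost surely it has infinite rank.
\end{proof}

\section{Characters and primitive ideals of McLain's group}\label{sclass}

We can now prove Theorem \ref{main2}, in the following more precise form.

\begin{theorem}\label{class}
The maps $\D\mapsto\chi_\D$ and $\D\mapsto\mathfrak I(C_\D)$ induce bijections from the equivalence classes of basic families onto the indecomposable characters of $M$ and onto the primitive ideals of $FM$, respectively.
\end{theorem}

\begin{proof}
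By Lemmas \ref{exist1} and \ref{exist2}, the same invariants occur for points of $X$ as for basic families. Two points with the same invariants have the same measure, by Lemma \ref{compute}, and so lie in the same quasi-orbit, by Lemma \ref{support}. The converse is Lemma \ref{constant}. Hence the quasi-orbits $O_f$ correspond bijectively to the classes of basic families $\D$. Under this correspondence $\mu_f=\mu_\D$ and $C_f=C_\D$. Now apply Theorem \ref{quasi}.
\end{proof}

\begin{exa}
The empty family gives the trivial character and the augmentation ideal. The family of $k$ copies of $\Q$ gives $g\mapsto q^{-k\rk(g-1)}$, the restriction of one of Skudlarek's characters. Infinitely many copies of $\Q$ give the regular character and the zero ideal. This last family accounts for the irreducible modules with zero annihilator.

By (\ref{formula}), every non-zero value of an indecomposable character of $M$ is a power of $q$ times a $p$-th root of unity. So the exotic values found in \cite{Ma} for $U_n(q)$ do not occur for $M$.
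\end{exa}

\begin{cor}\label{maximal}
(a) The maximal ideals of $FM$ are the ideals $\mathfrak I(C_D)$, where $D$ is a finite or infinite basic family all of whose members are closed and of finite depth. Distinct such families give distinct ideals.

(b) Let $D$ be finite, with members $[\al_k,\be_k]$ and labels $c_k$. Let $V$ be the basic module of \cite{SHI} attached to the pairs $(\al_k,\be_k)$ and the linear characters $r\mapsto\theta(c_kr)$. Then every non-zero subquotient of $V$ has annihilator $\mathfrak I(C_D)$.
\end{cor}

\begin{proof}
(a) By Theorem \ref{ideals}, we must find the minimal non-empty closed invariant sets. Let $D$ be as stated and let $f\in C_D$. Since all members are closed, the first paragraph of the proof of Lemma \ref{exist2} applies to $f$, with no exceptional set. So $\rho_f=\rho_D$ at the pairs of finite depth, and each member of $D$ is a pivot of $f$ with the correct label. A pair of infinite depth is enclosed by infinitely many pivots of $f$, so $\rho_f$ is infinite there by Lemma \ref{exist1}. Thus $C_D$ is a single quasi-orbit, and is therefore minimal. The family $D$ is recovered from the pivots.

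Conversely, let $\D$ be any basic family, and let $D$ consist of its closed members of finite depth. Define $f_D$ as in the finite case. Then $f_D\in C_\D$, as one sees by setting all free random entries equal to $0$. Likewise $f_D\in C_D$. Hence $C_D\subseteq C_\D$, and there are no other minimal sets.

(b) Let $\mathfrak h$ consist of all $x\in J$ such that $x_{\al_k\ga}=0$ whenever $\al_k<\ga<\be_k$. By \cite[\S5]{SHI}, $V$ is induced from the linear character $\lambda(1+x)=\theta(f_D(x))$ of the group $1+\mathfrak h$. Extend $\lambda$ by zero to $M$, and then linearly to $FM$. An element $a\in FM$ annihilates $V$ if and only if $\lambda(gah)=0$ for all $g,h\in M$.

On each $M_n$, the extended function $\lambda$ is an average of functions $1+x\mapsto\theta(f(x))$, where $f$ agrees with $f_D$ on $\mathfrak h$. All such $f$ lie in $C_D$: in Definition \ref{elem}, take each $u$ to be supported at $\al_k$. So $\lambda$ vanishes on the ideal $\mathfrak I(C_D)$, which therefore annihilates $V$. This ideal is maximal by (a), and the result follows.
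\end{proof}

\section{Infinite division rings}\label{sinf}

Let $R$ be an infinite division ring, and let $\Lambda$ be any dense totally ordered set. A subset $\Gamma\subseteq\Phi$ is \emph{normal} if $(\al,\be)\in\Gamma$, $\ga\leq\al$ and $\de\geq\be$ imply $(\ga,\de)\in\Gamma$. A \emph{corner} of a normal subset $\Gamma$ is a pair outside $\Gamma$ whose adjunction leaves $\Gamma$ normal. Let $N_\Gamma$ be the ideal of elements of $J$ supported on $\Gamma$, and let $Z_\Gamma$ be the ideal of those supported on $\Gamma$ and its corners. Then $JZ_\Gamma+Z_\Gamma J\subseteq N_\Gamma$.

\begin{theorem}
Choose a normal subset $\Gamma\subseteq\Phi$, and for each corner $(\al,\be)$ choose a non-trivial homomorphism $\lambda_{\al\be}$ from $R^+$ to the unit circle. Then
$$
\chi(1+x)=\begin{cases}\prod\lambda_{\al\be}(x_{\al\be})&\text{if }x\in Z_\Gamma,\\ 0&\text{otherwise,}\end{cases}
$$
is an indecomposable character of $M$. Every indecomposable character arises from exactly one such choice.
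\end{theorem}

\begin{proof}
Let $\chi$ be indecomposable, with measure $\mu$. Since $\mu$ is extreme, a Borel set that is invariant up to null sets has measure $0$ or $1$.

Call $Y=uRv\subseteq J$ a \emph{line} if $u$ is a non-zero column, $v$ is a non-zero row, both have finite support, and the support of $u$ precedes that of $v$. Let $Y^\perp$ be the annihilator of $Y$ in $X$, and let $e_\ga$ denote a standard column.

Left multiplication by the elements $1+re_{\ga\de}$, $r\in R$, fixes $Y$ if $u_\de=0$. Otherwise it produces all lines $(u+e_\ga t)Rv$, $t\in R$. Their annihilators have equal measure, and any two of them meet in $Y^\perp\cap(e_\ga Rv)^\perp$. As $R$ is infinite, each of them agrees with this intersection up to a null set. The same argument applies on the right. Hence $Y^\perp$ is invariant up to null sets, and $\mu(Y^\perp)\in\{0,1\}$.

Let $\Gamma$ be the set of pairs with $\mu((Re_{\al\be})^\perp)=1$. Suppose that $\mu(Y^\perp)=1$, and let $\al$ be the last index in the support of $u$, and $\be$ the first in the support of $v$. By the above, $\mu((e_\ga Rv)^\perp)=1$ for all $\ga<\al$, and then by subtraction for $\ga=\al$ too. Repeating this on the right shows that $(\ga,\de)\in\Gamma$ whenever $\ga\leq\al$ and $\de\geq\be$. Thus $\Gamma$ is normal, and $\mu(Y^\perp)=0$ for every line $Y\not\subseteq N_\Gamma$.

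Let $x\notin Z_\Gamma$. Then $x_{\al\be}\neq0$ at a pair that is neither in $\Gamma$ nor a corner. By symmetry we may assume that $(\ga,\be)\notin\Gamma$ for some $\ga<\al$. The line $Y=Re_{\ga\al}x$ is not contained in $N_\Gamma$, and $x+Y\subseteq Mx$. Hence
$$
\chi(1+x)=\int f(x)f(y)\,d\mu(f)\qquad\text{for all }y\in Y.
$$
By the mean ergodic theorem, $f(y)$ may be replaced by the indicator function of $Y^\perp$. So $\chi(1+x)=0$.

For $x\in Z_\Gamma$, the function $f\mapsto f(x)$ is invariant up to null sets, hence almost everywhere constant. So $x\mapsto\chi(1+x)$ is a linear character of $Z_\Gamma^+$. By the definition of $\Gamma$, it is trivial on $N_\Gamma$ and non-trivial at each corner. Thus $\chi$ has the stated form, and it determines $\Gamma$ and the $\lambda_{\al\be}$.

Conversely, let $\chi$ have the stated form. Then $x\mapsto\chi(1+x)$ is two-sided invariant, and it is the Fourier transform of the Haar measure $\mu$ of a coset of $Z_\Gamma^\perp$. So $\chi$ is a character. Let $\nu$ be an invariant probability measure bounded by a multiple of $\mu$. The Fourier transforms of $\nu$ and $\mu$ agree on $Z_\Gamma$.

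For $x\notin Z_\Gamma$, take $\al,\be,\ga$ as above and choose $\ga<\ga'<\al$. The pair $(\ga',\be)$ is neither in $\Gamma$ nor a corner, so the elements $x+re_{\ga'\al}x$, $r\in R$, are distinct modulo $Z_\Gamma$. They define an infinite orthonormal family in $L^2(\mu)$, and the Fourier transform of $\nu$ has the same value at all of them. By Bessel's inequality this value is $0$. Hence $\nu=\mu$, and $\chi$ is indecomposable.
\end{proof}

\section{Finite unitriangular groups}\label{sfin}

Let $\Lambda=\{1,\dots,n\}$ and $R=F_q$, so that $M=U_n(q)$. We use the following facts from \cite{DI}. The supercharacters form an orthogonal basis of the space of superclass functions, and each irreducible character occurs in exactly one of them.

\begin{proof}[Proof of Theorem \ref{main3}]
Averaging $\chi$ over superclasses is the orthogonal projection onto the superclass functions, so the result is a multiple of $\xi$. Evaluation at $1$ shows that it is $\chi(1)\xi/\xi(1)$. It therefore suffices to prove that any two values of $\chi/\chi(1)$ on the superclass of $1+x$ differ by at most $|S|^2q^{1-d}$.

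Every element of $MxM$ is conjugate to $xh$ for some $h\in M$. Only the rows of $h$ indexed by $S$ affect this product. So $xh=xw(1+z)$, where $w\in M_S$ and $z\in J$ is supported on $S\times(\Lambda\setminus S)$. Since $zx=0$, this element is conjugate to $(1+z)xw=xw$. Moreover, every element of $M_S$ is a product of at most $\binom{|S|}2$ elements $1+re_{\al\be}$ with $\al,\be\in S$. Hence it is enough to show that
$$
|\chi(1+x')-\chi(1+y)|\leq2q^{1-d}\chi(1)
$$
whenever $x'\in J_S$ and $y=x'(1+re_{\al\be})$ with $\al,\be\in S$.

Apply Lemma \ref{key} with $|E|=d$, and work in a unitary representation affording $\chi$. Let $\Pi$ be the average of the operators $B_y(s)$ over all $s\in F_q^E$. For $t\neq0$, let $\Pi_t$ be their average over the hyperplane $\langle s,t\rangle=0$. Two distinct hyperplanes span $F_q^E$, so the projections $\Pi_t-\Pi$ belonging to distinct hyperplanes are mutually orthogonal. There are at least $q^{d-1}$ hyperplanes, so we may choose $t$ with
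$$
\rk(\Pi_t-\Pi)\leq q^{1-d}\chi(1).
$$
Pick $s_0$ with $\langle s_0,t\rangle=r$. The element $A_y(t)(1+y)B_y(s)$ is conjugate to $1+x'$ when $\langle s,t\rangle=r$, and to $1+y$ when $\langle s,t\rangle=0$. Averaging over each of these two sets of $s$, and using $B_y(s_0)\Pi=\Pi$, we obtain
$$
\chi(1+x')-\chi(1+y)=\operatorname{tr}\Big(A_y(t)(1+y)\big(B_y(s_0)-1\big)(\Pi_t-\Pi)\Big).
$$
The right hand side has absolute value at most $2\rk(\Pi_t-\Pi)$, as required.
\end{proof}

\end{document}
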